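\documentclass[10pt,a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\Sim}{\mathbf S}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\need}{\mathrm{need}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\dir}{\operatorname{dir}}

\begin{document}

\title{Separability of Petri Net Languages\\ Modulo Partial Commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let a relation $I$ specify which letters of an alphabet commute. Two languages are $I$-separable if some regular language closed under these commutations includes the first and avoids the second. We determine all $I$ for which this property can be decided for reachability languages of Petri nets. It is decidable if the graph of $I$ has no induced path or cycle on four vertices. For every other $I$ it is undecidable, already for regular input languages. The same classification holds for regular separability of commutation closures. For Petri nets, decidability was previously known in the two extreme cases, where no letters or all letters commute.
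\end{abstract}

\section{Introduction}

We study separability of languages in which some pairs of actions are independent. An \emph{independence alphabet} $(\Sigma,I)$ is a finite undirected graph without loops. A language over $\Sigma$ is \emph{closed} if it is invariant under swapping adjacent letters $a,b$ with $(a,b)\in I$. The \emph{$I$-separability problem} takes languages $L_1,L_2$ and asks for a closed regular language that includes $L_1$ and is disjoint from $L_2$. Our inputs are reachability languages of Petri nets or, equivalently, of vector addition systems with states.

\paragraph{Motivation.}
Words modulo $I$ are known as Mazurkiewicz traces, and closed regular languages are the recognizable sets of traces. By Zielonka's theorem~\cite{Zie} these are the languages of asynchronous automata. So the problem asks whether two concurrent systems can be told apart by a \emph{distributed} finite-state observer.

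For Petri nets two cases have been solved. Clemente, Czerwi\'nski, Lasota and Paperman~\cite{CCLP} proved decidability when all letters commute. When no letters commute, the problem is regular separability, which resisted for several years until Keskin and Meyer~\cite{KM} proved it decidable. The intermediate cases bring a new difficulty. If only $a$ and $b$ commute, the closure of $((ab)^*c)^*$ compares the numbers of $a$'s and $b$'s at every $c$. This amounts to unboundedly many zero tests, and regular separability is undecidable already for automata with one zero-tested counter~\cite{CL}.

The picture has been incomplete even for regular inputs, that is, for rational trace languages. There the decidable alphabets are known exactly for disjointness and equivalence~\cite{AH}, and for recognizability~\cite{Sak}. For separability, Choffrut and Grigorieff~\cite{CG} solved the monoids $A^*\times\N^d$, where the problem is coNP-complete~\cite{CKZ}. We know of no earlier classification.

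\paragraph{Our contribution.}
We classify all independence alphabets, for regular and for Petri net inputs at once. The problem is decidable exactly when $(\Sigma,I)$ is a \emph{transitive forest}, i.e., has no induced path or cycle on four vertices. This includes the decidability theorems of~\cite{CG} and~\cite{KM} and the two language separability theorems of~\cite{CCLP}. None of them is used in the proof.

As in~\cite{CCLP}, the algorithm searches simultaneously for a separator and for a finite witness of nonseparability, and the work lies in showing that witnesses exist. In the commutative case a witness is a pair of linear sets. Ours is a pair of runs with nested loops, whose iteration counts are polynomials in one parameter. To obtain it, we approximate pairs of indistinguishable runs by finitely many \emph{cells}, each combining a coset with a parametric polyhedral cone. The main step shows that such approximations survive iteration. The cosets then account for unboundedly many modular constraints, and the cones for the requirement that unboundedly many factors all be long.

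\paragraph{Related research.}
The use of a well quasi order together with subgroups of $\Z^k$ to extract finite witnesses comes from~\cite{CCLP}. Our iteration argument follows the pattern of the decomposition of Mayr, Kosaraju and Lambert~\cite{Mayr,Kos,Lam}, which Keskin and Meyer~\cite{KM} adapted to separability. Guttenberg, Czerwi\'nski and Lasota~\cite{GCL} extended that decomposition to graphs labeled by relations, in order to handle nested zero tests. Our realized cells are modeled on their asymptotic overapproximations. Their separability results concern sets of vectors rather than languages. Lemma~\ref{lem:color} is a form of the transduction lemma of Czerwi\'nski and Zetzsche~\cite{CZ}, and the comparison of two runs by counting simple cycles is taken from~\cite{Parikh}.

On the negative side, separability in a product of two free monoids is known to be undecidable, even for automatic relations~\cite{BFM}. Our reduction also covers the four-vertex path. It uses the encoding of computations by traces from~\cite{AH,LS}, and the idea, familiar from~\cite{Hunt,CL}, that a finite rejecting computation yields a separator.

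\section{Preliminaries}

\paragraph{Traces.}
The least closed language including $L$ is denoted $[L]$. We use Wolk's theorem~\cite{Wolk}: a nonempty transitive forest is disconnected or has a vertex adjacent to all the others.

\paragraph{Separability.}
Write $u\approx_n v$ if $h(u)=h(v)$ for every morphism $h$ from $\Sigma^*$ to a monoid of size at most $n$ such that $h(ab)=h(ba)$ for $(a,b)\in I$. For an alphabet without commutation we write $\equiv_n$ instead. The congruence $\approx_n$ is preserved by erasing a letter, and on words over a subalphabet it does not depend on the ambient alphabet. It has finitely many classes, all closed and regular. Conversely, each closed regular language is a union of $\approx_n$-classes for all large $n$. Hence:

\begin{proposition}\label{prop:pairs}
$L_1,L_2$ are not $I$-separable if, and only if, for every $n$ there are $u_1\in L_1$ and $u_2\in L_2$ with $u_1\approx_n u_2$.
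\end{proposition}

\paragraph{Petri nets.}
A \emph{net} has a finite set $\Pi$ of places and a finite set of transitions. A transition has a label in $\Sigma\cup\{\varepsilon\}$ and two vectors $\need\in\N^\Pi$ and $\eff\in\Z^\Pi$ with $\need+\eff\geq0$. It leads from every marking $x\geq\need$ to $x+\eff$. A \emph{run} is a sequence of such steps, and its \emph{effect} is its target minus its source. A \emph{Petri net language} consists of the labels of all runs between two given markings.

\section{Polynomial runs}

Order the field $\K=\Q(t)$ by comparing values at large arguments, and let
\[
J=t\,\Q[t],\qquad R=\Z+J.
\]
The ring $R$ has least positive element $1$. For $x\in R$, a fixed modulus, and all large $k$, the number $x(k!)$ is an integer congruent to $x(0)$. For nonnegative $x,y\in R$, write $x\simeq y$ if $x(0)=y(0)$ and $x,y$ are both constant or both nonconstant. Thus a nonconstant exponent $x$ behaves like the exponent $\omega+x(0)$ of finite semigroup theory.

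\emph{Terms} over an alphabet are built from letters and $\varepsilon$ by concatenation and by powers $\tau^x$ with $0\leq x\in R$. For large $k$, substituting $k!$ for $t$ turns $\tau$ into a word $\tau[k]$. The number of occurrences of a letter $a$ is given by a polynomial $|\tau|_a\in R$.

For terms over transitions, extend $\eff$ additively, and put $\need(\varepsilon)=\need(\tau^0)=0$ and
\begin{align*}
\need(\tau\sigma)&=\max\big(\need(\tau),\ \need(\sigma)-\eff(\tau)\big),\\
\need(\tau^x)&=\max\big(\need(\tau),\ \need(\tau)-(x-1)\eff(\tau)\big)\quad\text{for }x\geq1.
\end{align*}
For $x\in R^\Pi$ with $x\geq\need(\tau)$, we call $\tau$ a \emph{polynomial run} from $x$ to $y=x+\eff(\tau)$. This condition is decidable, and it implies that $\tau[k]$ is a run from $x(k!)$ to $y(k!)$ for all large $k$. The label of $\tau$ is a term over $\Sigma$.

\emph{Similarity} is the least relation $\sim$ on terms over $\Sigma$ obeying these rules:
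\begin{enumerate}
\item[(S1)] Any two terms without letters are similar.
\item[(S2)] If $\tau_1\sim\tau_2$ and $\sigma_1\sim\sigma_2$, then $\tau_1\sigma_1\sim\tau_2\sigma_2$.
\item[(S3)] If $\tau_1\sim\tau_2$ and $x_1\simeq x_2$, then $\tau_1^{x_1}\sim\tau_2^{x_2}$.
\item[(S4)] Let $a$ commute with all other letters occurring in $\tau_1,\tau_2$. If $|\tau_1|_a\simeq|\tau_2|_a$, and the terms become similar when $a$ is replaced by $\varepsilon$, then $\tau_1\sim\tau_2$.
\end{enumerate}
Similarity is recursively enumerable. Polynomial runs are called similar if their labels are.

\begin{lemma}\label{lem:sound}
If $\tau_1\sim\tau_2$, then for each $n$ we have $\tau_1[k]\approx_n\tau_2[k]$ for all large $k$.
\end{lemma}
\begin{proof}
If $x_1\simeq x_2$ and $k$ is large, the numbers $x_1(k!)$ and $x_2(k!)$ are either equal, or both at least $n$ and congruent modulo $n!$. So $w^{x_1(k!)}\approx_n w^{x_2(k!)}$ for all words $w$. Now use induction on the derivation, moving all $a$'s to the end in the case of (S4).\qed
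\end{proof}

\begin{example}
Let only $a$ and $b$ commute. The languages $(ab)^+c$ and $(aab)^+c$ have disjoint closures. They are nevertheless not $I$-separable, as $(ab)^tc\sim(aab)^tc$.
\end{example}

\section{Results}

The classification consists of the following two statements.

\begin{theorem}\label{thm:dec}
Given a transitive forest $(\Sigma,I)$ and two Petri net languages over $\Sigma$, one can decide whether they are $I$-separable.
\end{theorem}

\begin{theorem}\label{thm:undec}
For every fixed $(\Sigma,I)$ that is not a transitive forest, $I$-separability of regular languages is undecidable. So is regular separability of their closures.
\end{theorem}

Theorem~\ref{thm:undec} is proved in Section~\ref{sec:undec}. Theorem~\ref{thm:dec} rests on a characterization that we establish in Sections~\ref{sec:tame}--\ref{sec:forest}.

\begin{theorem}\label{thm:witness}
Over a transitive forest, two Petri net languages are not $I$-separable if, and only if, the two nets have similar polynomial runs from their initial to their final markings.
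\end{theorem}

Indeed, by Theorem~\ref{thm:witness} nonseparability is semi-decidable. For separability, enumerate the closed regular languages, presented by morphisms to finite monoids that respect $I$. Testing a candidate requires two emptiness checks for intersections of a Petri net language with a regular one. These are instances of the reachability problem, which is decidable~\cite{Mayr,Kos}.

The classification carries over to closures.

\begin{theorem}
Regular separability of $[L_1]$ and $[L_2]$, for Petri net languages $L_1,L_2$, is decidable if, and only if, $(\Sigma,I)$ is a transitive forest.
\end{theorem}

This follows from Theorems~\ref{thm:dec} and~\ref{thm:undec} by the next lemma.

\begin{lemma}
Over a transitive forest, $[L_1],[L_2]$ are regular separable if, and only if, $L_1,L_2$ are $I$-separable.
\end{lemma}
\begin{proof}
A closed separator of $L_1,L_2$ also separates the closures. For the converse, define a normal form $\mathrm{nf}(u)\in[u]$, depending only on $[u]$, by induction on $|\Sigma|$. Put $\mathrm{nf}(\varepsilon)=\varepsilon$. If $a$ commutes with all other letters, normalize $u$ with the $a$'s erased and append $a^{|u|_a}$. If $\Sigma$ splits into two parts with no edge between them, normalize each maximal factor over one part. By the same induction, for every morphism $h$ to a finite monoid, $h(\mathrm{nf}(u))$ is computed by a finite automaton reading $u$. Hence, if a regular $S$ separates the closures, $\mathrm{nf}^{-1}(S)$ is a closed regular separator.\qed
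\end{proof}

\section{Tame systems}\label{sec:tame}

From now on vectors have two \emph{sides}, one for each net: $x=(x_1,x_2)\in\Z^{k_1}\times\Z^{k_2}=\Z^k$. Products of spaces are formed side by side. Affine maps between such spaces have integer coefficients and act on each side separately.

A \emph{flat} is a product $H=H_1\times H_2$ of possibly empty rational affine subspaces, whose points we take over $\Q$ or over $\K$. For a nonempty $H_i=\{x\mid Mx=b\}$, let
\[
\dir H_i=\{x\mid Mx=0\},\qquad \hat H_i=\{(\eta,x)\mid Mx=\eta b\}.
\]
Here and below, omitting the index $i$ denotes the product over both sides.

\paragraph{Cosets and cones.}
We begin with the linear algebra that we need.

\begin{lemma}\label{lem:coset}
Let $C,C'$ be cosets of subgroups of $\Z^k$. For every $m$ and all large $n$,
\[
(C+n!\,\Z^k)\cap(C'+n!\,\Z^k)\subseteq(C\cap C')+m!\,\Z^k.
\]
\end{lemma}
\begin{proof}
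Let $C=c+\Lambda$, $C'=c'+\Lambda'$ and $\Delta=\Lambda+\Lambda'$. Every subgroup of $\Z^k$ satisfies $\Delta=\bigcap_{n\geq1}(\Delta+n\Z^k)$; see~\cite[Section~5]{CCLP}. If $C\cap C'=\emptyset$, then $c-c'\notin\Delta$, so the left-hand side is eventually empty.

Otherwise assume $c=c'=0$. Let $d$ be the order of the torsion subgroup of $\Z^k/\Delta$, and let $d\cdot m!$ divide $n!$. Then $\Delta\cap n!\,\Z^k\subseteq m!\,\Delta$. If $x$ is congruent modulo $n!$ to $\lambda\in\Lambda$ and to $\lambda'\in\Lambda'$, we thus have $\lambda-\lambda'=m!\,(\mu-\mu')$ with $\mu\in\Lambda$ and $\mu'\in\Lambda'$. The vector $\lambda-m!\,\mu$ lies in $\Lambda\cap\Lambda'$ and is congruent to $x$ modulo $m!$.\qed
\end{proof}

Let $F$ be a polyhedral cone in a vector space $V$ over $\Q$ or $\K$, with interior $\intr F$.
\begin{enumerate}
\item[(F1)] If $\intr F\neq\emptyset$ and $\psi$ is a linear surjection from $V$, then $\intr\psi(F)=\psi(\intr F)$. If a subspace $V'$ meets $\intr F$, the interior of $F\cap V'$ in $V'$ is $V'\cap\intr F$.
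\item[(F2)] If $F$ is a product of cones and a subspace $V'$ misses $\intr F$, then some nonzero linear form on the space of one factor is nonnegative on that factor and vanishes on $F\cap V'$.
\item[(F3)] Consider a finite system of linear inequalities whose coefficients are polynomials in $m$. If it is solvable over $\Q$ for each integer $m\geq1$, then it is solvable over $\K$ for $m=p$, whenever $t\leq p\in R$.
\end{enumerate}
For (F1), subtract a small multiple of (the image of) a fixed interior point, and use $F+\intr F\subseteq\intr F$. For (F2), if each defining form were positive somewhere on $F\cap V'$, the sum of these points would be interior. For (F3), a Farkas certificate of unsolvability over $\K$ specializes at $t=k!$ for large $k$. Fact (F3) applies to the existence of interior points, since this is the existence of $f\in F$ with $f\pm v\in F$ for all $v$ in a basis of $V$.

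\paragraph{Cells.}
A \emph{frame} for $H_i$ consists of variables $z=(z_0,\dots,z_r)$, an integer matrix $A$, a set $\Theta$ of index pairs $(j,l)$ with $j\neq0$, and an integer linear map $\varphi$, such that $Az=0$ implies $(z_0,\varphi(z))\in\hat H_i$. For $m\geq1$ it defines
\begin{align*}
Z_i(m)&=\{z\geq0\mid Az=0,\ z_j\geq m z_l\text{ for all }(j,l)\in\Theta\},\\
P_i(m)&=\{\varphi(z)\mid z\in Z_i(m)\text{ integral},\ z_0=1\}\subseteq H_i,\\
F_i(m)&=\{\varphi(z)\mid z\in Z_i(m),\ z_0=0\}\subseteq\dir H_i,\\
\hat F_i(m)&=\{(z_0,\varphi(z))\mid z\in Z_i(m)\}\subseteq\hat H_i.
\end{align*}
These sets decrease with $m$. The last two are polyhedral cones, taken over $\Q$ for integer $m$ and over $\K$ for nonconstant $m\in R$. Their interiors refer to $\dir H_i$ and $\hat H_i$, respectively. As a polyhedron is the sum of a polytope and its recession cone, for integer $m$ we have:
\begin{enumerate}
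\item[(F4)] A linear form that vanishes on $F(m)$ is bounded on $P(m)$.
\end{enumerate}
Frames can be multiplied by identifying their variables $z_0$, intersected with flats by adding equations, and mapped along affine maps by changing $\varphi$.

A \emph{cell} $\Gamma$ consists of a nonempty flat $H$, a frame for each side, and a coset $C\subseteq H\cap\Z^k$, such that $\intr F(m)\neq\emptyset$ for all integers $m\geq1$. Put
\[
\Gamma(m)=P(m)\cap(C+m!\,\Z^k).
\]

\paragraph{Systems.}
A \emph{system} $\X$ is a decreasing sequence $G_1\supseteq G_2\supseteq\cdots$ of subsets of $\Z^k$, together with a set $S\subseteq R^k$. In our applications $G_n$ describes pairs of runs indistinguishable by $\approx_n$, and $S$ describes similar polynomial runs. Set operations on systems are applied to every $G_n$ and to $S$.

A property holds for \emph{almost all} $\kappa$ if there is a positive $\kappa_0\in R$ such that it holds for all positive multiples of $\kappa_0$ in $R$. This notion is closed under finite conjunctions. For $f\in\K$ and almost all $\kappa$ we have $\kappa f\in J$, and if $f>0$, then $\kappa f$ exceeds any given bound.

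\begin{definition}
A cell is \emph{realized} in $\X$ with precision $p$, where $t\leq p\in R$, if for all $x\in H\cap R^k$ with $x(0)\in C$ and all $f\in\intr F(p)$,
\[
x+\kappa f\in S\quad\text{for almost all }\kappa.
\]
A \emph{cover} of $\X$ is a finite set of realized cells such that, for every $m$, some $G_n$ is included in $\bigcup_\Gamma\Gamma(m)$. The system is \emph{tame} if $\X\cap H$ has a cover for every flat $H$.
\end{definition}

The precision can always be increased, and $\intr F(p)\neq\emptyset$ by (F3). A cell realized in $\X\cap H'$ has its flat $H$ inside $H'$: take $x=c+tv$ with $c\in C$ and rational $v\in\dir H$, and two values of $\kappa$.

We say that $\X'$ \emph{subsumes} $\X$ if $S'\subseteq S$ and every $G'_m$ includes some $G_n$. Then covers and tameness pass from $\X'$ to $\X$.

\begin{lemma}\label{lem:dense}
Let $\X$ have a cover.
\begin{enumerate}
\item For every $m$ and all large $n$, each element of $G_n$ is congruent modulo $m!$ to $s(0)$ for some $s\in S$. In particular, $S\neq\emptyset$ if all $G_n$ are nonempty.
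\item Suppose that all vectors in $S$ are nonnegative. Then, in a cell realized with precision $p$, every $f\in\intr F(p)$ is positive on the coordinates that are nonconstant on $H$. Moreover, if vectors $g_n\in G_n$ tend to infinity on a set $Y$ of coordinates, then for each $\beta\in R$ some $s\in S$ is at least $\beta$ on $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first point, each $c\in C$ is the constant term of some $c+\kappa f\in S$. For the second, realization forces all interior points to be nonnegative. If one vanished on a coordinate that is not identically zero on $\dir H$, a small perturbation would contradict this. Finally, infinitely many $g_n$ lie in the flat of one cell. All coordinates in $Y$ are nonconstant on that flat, so $c+\kappa f$ works for almost all $\kappa$.\qed
\end{proof}

\begin{lemma}\label{lem:closure}
Finite unions and affine images of systems with covers have covers. Tame systems are closed under finite unions, affine images, intersections with flats, and products.
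\end{lemma}
\begin{proof}
Unions and intersections with flats are immediate. For an affine map $\psi$, take the images of the cells. A vector $x'\in\psi(H)$ over $R$ with $x'(0)\in\psi(C)$ lifts, coefficient by coefficient, to $x\in H\cap R^k$ with $x(0)\in C$. Interior directions lift by (F1). So the image cells are realized. Tameness follows from $\psi(\X)\cap H=\psi(\X\cap\psi^{-1}(H))$.

For products, we show that $((\X\cap H)\times(\X'\cap H'))\cap H''$ has a cover, by induction on $\dim H+\dim H'$. Take covers of the two factors. It suffices to cover, for each pair of their cells $\Gamma,\Gamma'$, the points of $G_n\times G'_n$ that lie in $(\Gamma(n)\times\Gamma'(n))\cap H''$, for large $n$. If $C\times C'$ misses $H''$, there are no such points by Lemma~\ref{lem:coset}. Otherwise there are two cases.

If $\dir H''$ meets $\intr(F(m)\times F'(m))$ for all $m$, intersect the flat, the frames and the coset of $\Gamma\times\Gamma'$ with $H''$. By (F1) and (F3) the result is a cell whose interior directions are interior in $\Gamma\times\Gamma'$, so it is realized. It covers the required points by Lemma~\ref{lem:coset}.

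If this fails for some $m$, then (F2) and (F4) give an integer linear form, on one side of one factor, that is nonconstant on the flat of that cell and bounded on $(P(m)\times P'(m))\cap H''$. Each of its finitely many values defines a flat of smaller dimension, to which the induction hypothesis applies.\qed
\end{proof}

\paragraph{Sums of many vectors.}
To iterate a cell we need a point from which to measure its elements. A cell realized with precision $p_0$ is \emph{based} if there are $b\in S\cap H$ and $p\in R$, $p\geq p_0$, such that
\begin{equation}\label{eq:base}
\hat F_i(p)\subseteq\{(\eta,\eta b_i+f)\mid\eta\geq0,\ f\in F_i(p_0)\}\qquad(i=1,2).
\end{equation}
Any larger $p$ then works as well.

\begin{lemma}\label{lem:base}
Every tame system has a cover by based cells.
\end{lemma}
\begin{proof}
Fix a cell $\Gamma$ of a cover, with precision $p_0$. An \emph{$n$-solution} is an integral $z\in Z(n)$ with $z_0=1$ on both sides and $\varphi(z)\in G_n$. Consider all limits, with coordinates in $\N\cup\{\infty\}$, of sequences of $n$-solutions with $n\to\infty$. By Dickson's Lemma there are finitely many minimal limits $\lambda$, and every limit lies above one of them. Hence, for each $m$ and all large $n$, every $n$-solution $z$ admits a minimal $\lambda$ with
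\begin{equation}\label{eq:above}
z_j\geq\lambda_j\text{ if }\lambda_j<\infty,\qquad z_j\geq m\text{ if }\lambda_j=\infty.
\end{equation}
Indeed, a convergent sequence of counterexamples would give a contradiction.

For a minimal $\lambda$, call $j\neq0$ \emph{small} if $\lambda_j<\infty$ and \emph{large} otherwise. Define a cell $\Gamma^\lambda$ as follows. In $A$ and $\varphi$, substitute $z_j=z'_j+\lambda_jz'_0$ for small $j$ and $z_j=z'_j$ for the other indices. Impose $\Theta$ on $z'$, and add the pairs $(j,0)$ for large $j$. The flat, the coset and the cones $F(m)$ do not change, so $\Gamma^\lambda$ is realized.

These cells can replace $\Gamma$. To see this, let an $n$-solution $z$ satisfy~\eqref{eq:above}, let $(j,l)\in\Theta$, and let $B$ bound the finite entries of $\lambda$. Either $z_l=z'_l=0$, or $z'_j\geq nz_l-B\geq(n-B)z_l\geq mz'_l$, provided $n\geq m+B$.

It remains to find a base. The flat
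\[
\{\varphi'(z')\mid A'z'=0,\ z'_0=1,\ z'_j=0\text{ for small }j\}\subseteq H
\]
meets every $G_n$, because $\lambda$ is a limit. By tameness and Lemma~\ref{lem:dense}, it contains some $b=\varphi'(\zeta)\in S$, with $\zeta$ over $\K$ satisfying the displayed equations. Choose $p\geq4p_0$ with $p\geq2|\zeta_j|$ for all $j$. On either side, let $z'\in Z'(p)$ and $y=z'-z'_0\zeta$. Then $y_0=0$, $A'y=0$, and $z'_j/2\leq y_j\leq2z'_j$ for $j\neq0$. So $y\in Z'(p_0)$, which proves~\eqref{eq:base}.\qed
\end{proof}

\begin{lemma}\label{lem:sum}
Consider a based cell, with $p$ as in~\eqref{eq:base}. Let $\Lambda$ be the group generated by the vectors $(1,s_1(0);1,s_2(0))$ for $s\in S\cap H$. Let $w\in\hat H$ be a vector over $R$ with $w(0)\in\Lambda$, and let $h\in\intr\hat F(p)$. Then for almost all $\kappa$ there are finitely many $s^j\in S\cap H$ and positive multiplicities $\alpha_1^j\simeq\alpha_2^j$, nonconstant for at least one $j$, with
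\[
w_i+\kappa h_i=\textstyle\sum_j\alpha^j_i\,(1,s^j_i)\qquad(i=1,2).
\]
\end{lemma}
\begin{proof}
Pick $c\in C$. It is the constant term of a point of $S\cap H$, so
\[
w(0)=(1,c_1;1,c_2)+\textstyle\sum_j k_j\,(1,s^j_1(0);1,s^j_2(0))
\]
for some integers $k_j$ and $s^j\in S\cap H$. Use $s^j$ with multiplicity $t+k_j$ on both sides. What remains of $w_i$ has the form $\nu_i(1,b_i)+(1,x_i)$, with $\nu_i\in J$, $x\in H\cap R^k$ and $x(0)=c$. By~\eqref{eq:base}, $h_i=(\eta_i,\eta_ib_i+f_i)$ with $\eta_i>0$ and $f\in\intr F(p_0)$. Now use $x+\kappa f$ once, and use $b$ with multiplicities $\nu_i+\kappa\eta_i$. For almost all $\kappa$, the former point is in $S$ and the latter multiplicities are positive elements of $J$.\qed
\end{proof}

\section{Iteration of tame systems}\label{sec:iter}

Fix nets $N_1,N_2$ with disjoint sets of places. The \emph{ends} of a pair of runs are $(x,y)$, where $x_i$ and $y_i$ are the source and the target on side $i$. Let $\Sim$ be the set of ends of all similar pairs of polynomial runs.

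A \emph{kind} $W$ is a pair of sets $W_i$ of transition sequences of $N_i$. It defines a system $\X_W$ with $S=\Sim$. Its set $G_n$ consists of the ends of those pairs of runs that have transition sequences in $W_1,W_2$ and $\approx_n$-equivalent labels.

\paragraph{Schemes.}
A \emph{scheme} is a finite directed multigraph with the following data:
\begin{itemize}
\item a set $U$ of \emph{free} places and, for each vertex, a valuation in $\N$ of all other places;
\item for each edge $e$, a kind $W_e$ with $\X_{W_e}$ tame, and a nonempty flat $H_e$ of effects.
\end{itemize}
An \emph{$e$-block} on side $i$ is a run of $N_i$ whose transition sequence is in $W_{e,i}$, whose effect is in $H_{e,i}$, and whose source and target agree with the valuations of the source and target of $e$. Let $\Y_e$ arise from $\X_{W_e}$ by imposing these valuations, mapping $(x,y)$ to $y-x$, and intersecting with $H_e$. It is tame by Lemma~\ref{lem:closure}. An edge may in addition be \emph{framed}, that is, equipped with a based cell of $\Y_e$ whose flat is $H_e$. We denote the sets of this cell by $P_e$, $\hat F_e$, and so on.

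Fix vertices $q,q'$. A \emph{walk} is a path $e_1\cdots e_l$ from $q$ to $q'$ together with a run cut into $l$ blocks, the $j$th being an $e_j$-block. For $l=0$, its only marking must agree with $q$. The \emph{$n$-profile} of the walk is the word whose $j$th letter consists of $e_j$ and the $\approx_n$-class of the label of the $j$th block.

A pair of walks, one on each side, is \emph{$n$-good} if their $n$-profiles are $\equiv_n$-equivalent and, for framed $e$, every $e$-block on side $i$ has effect in $P_{e,i}(n)$. The two walks may have different numbers of blocks. Let $\Zs$ be the system with $S=\Sim$ in which $G_n$ consists of the ends of $n$-good pairs.

\begin{proposition}\label{prop:iter}
For every scheme and all $q,q'$, the system $\Zs$ is tame.
\end{proposition}

The proof occupies the rest of this section.

\paragraph{Colorings.}
We first show how to transfer finite information between the two walks.

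\begin{lemma}\label{lem:color}
Let $A,B_1,B_2$ be finite nonempty sets and let $m\in\N$. For all large $n$ the following holds. If $u_1\equiv_n u_2$ in $A^*$ and the positions of $u_i$ are colored by $B_i$, then both colorings extend to colorings by $B_1\times B_2$ such that the resulting words over $A\times B_1\times B_2$ are $\equiv_m$-equivalent.
\end{lemma}
\begin{proof}
For $v\in(A\times B_1)^*$, let $T(v)$ be the set of $\equiv_m$-classes of its extensions. For each value $T$, the projection of $\{v\mid T(v)=T\}$ to $A^*$ is regular. Let $n$ be so large that these finitely many languages are unions of $\equiv_n$-classes. If $v_1$ is the colored $u_1$, then $u_2$ has a $B_1$-coloring $v_2$ with $T(v_2)=T(v_1)$. Extend $v_2$ by the given $B_2$-coloring. The class of the result belongs to $T(v_1)$, as required.\qed
\end{proof}

We apply the lemma to profiles. Fix $m$, a finite palette for each side, and finitely many regular properties. If $n$ is large and we color the blocks of an $n$-good pair, then each block can be given a second color, from the other palette, so that the two colored $m$-profiles agree on those properties. We call this \emph{completing} the coloring.

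We always require that the same letters occur in both colored profiles. Each occurring letter, with edge $e$ and colors $(c_1,c_2)$, then has \emph{representatives}: an $e$-block of original color $c_1$ on side~1 and an $e$-block of original color $c_2$ on side~2, with $\approx_m$-equivalent labels.

\begin{lemma}\label{lem:split}
An unframed edge $e$ can be replaced by finitely many parallel framed edges, with flats inside $H_e$, so that the new system $\Zs$ subsumes the old one.
\end{lemma}
\begin{proof}
Introduce one edge for each cell $\Gamma^j$ of a based cover of $\Y_e$. Given $m$, choose $m'\geq m$ such that the set $G_{m'}$ of $\Y_e$ is included in $\bigcup_j\Gamma^j(m)$. Color an $e$-block on side $i$ by the set of those $j$ for which its effect is in $P^j_i(m)$. Complete the coloring so that the colored $m'$-profiles are $\equiv_m$-equivalent. The representatives show that the two colors of each $e$-block intersect. Assign the block to the least $j$ in the intersection. This gives an $m$-good pair with the same ends.\qed
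\end{proof}

So we may assume that all edges are framed. The \emph{rank} of such a scheme consists of $|U|$ and the multiset of the numbers $\dim H_e$. Ranks are ordered lexicographically, with the multiset order on the second component. We prove that $\Zs\cap H$ has a cover by induction on the rank and, for a fixed scheme, on $\dim H$. The case $H=\emptyset$ is trivial.

\paragraph{Defects.}
A \emph{defect} is one of the following properties of a pair of walks, for a fixed side $i$, bound $B$, and possibly empty rational affine subspace $H'$:
\begin{enumerate}
\item[(D1)] The ends on side $i$ lie in $H'\subsetneq H_i$.
\item[(D2)] A given free place of $N_i$ is less than $B$ at all block boundaries, including both ends of the walk.
\item[(D3)] For a given edge $e$, at most $B$ of the $e$-blocks on side $i$ have their effect outside $H'\subsetneq H_{e,i}$.
\end{enumerate}

Suppose first that there are $n$ and finitely many defects such that every $n$-good pair with ends in $H$ has one of them. It suffices to cover the pairs with each defect separately. For (D1), use the induction on $\dim H$.

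For (D2), record the place in the vertices, making an unframed copy of each edge for each pair of values below $B$. Color each block on side $i$ by the values of the place before and after it. Complete the coloring, preserving the $\equiv_m$-class and the property of being a path between given vertices of the new scheme. For large $n$ this turns an $n$-good pair with the defect into an $m$-good pair of the new scheme. After Lemma~\ref{lem:split}, that scheme has smaller rank.

For (D3), let the color mark the exceptional blocks. Complete the coloring, preserving all languages $K_0\ell_1K_1\cdots\ell_lK_l$ where $l\leq B$, the $\ell_j$ are marked letters, and the $K_j$ are $\equiv_m$-classes of unmarked words. Both walks then factor alike. The marked factors are pairs of blocks whose ends belong to the set $G_m$ of $\X_{W_e}$. The other factors are $m$-good pairs of the scheme in which $e$ is unframed and $H_{e,i}$ is replaced by $H'$; if $H'=\emptyset$, the edge is deleted. After Lemma~\ref{lem:split}, this scheme has smaller rank, so its systems are tame. Concatenation of systems is a product, followed by an intersection with a flat and a projection. It preserves tameness by Lemma~\ref{lem:closure}, and it stays within $\Sim$ by (S2). Hence the pairs with this defect are subsumed by a finite union of tame systems.

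We are left with the following situation:
\begin{quote}
$(*)$ For every $n$ and every finite set of defects, some $n$-good pair with ends in $H$ has none of them.
\end{quote}
We show that a single cell then suffices. By (D1), the non-free coordinates are constant on $H$, with the values prescribed by $q$ and $q'$. By (D3) with $H'=\emptyset$, some walk uses every edge at least twice. After discarding the vertices it does not visit, the graph is therefore strongly connected.

\paragraph{The cell.}
For a walk on side $i$, let $w_{e,i}=(\mu_{e,i},X_{e,i})$ consist of the number of its $e$-blocks and their total effect. We call $w$ the \emph{edge statistic} of a pair of walks, and $(x,y,w)$ its \emph{statistic}. If the ends are in $H$, the statistic lies in the flat $H^*$ defined by
\[
(x,y)\in H,\qquad w_e\in\hat H_e,\qquad y_i-x_i=\textstyle\sum_eX_{e,i},
\]
and by Kirchhoff's equations saying that $(\mu_{e,i})_e$ is a unit flow from $q$ to $q'$.

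Define a frame for $H_i^*$ whose variables are a new $z_0$, the coordinates of $x_i,y_i$, and all variables $z^e$ of the side-$i$ frames of the edges. Put $w_{e,i}=(z^e_0,\varphi_e(z^e))$. Keep all constraints of the edge frames, and add the equations of $H_i^*$, homogenized by $z_0$. Summing over blocks shows that an $m$-good pair with ends in $H$ has its statistic in $P^*(m)$. Moreover,
\[
F^*(m)=\dir H^*\cap O(m),
\]
where $O(m)$ is the product of the cones $\hat F_{e,i}(m)$, of a nonnegative half-line for each coordinate that is nonconstant on $H$, and of the zero space for each constant one.

Let $\Lambda_e$ be the group of Lemma~\ref{lem:sum} for the cell of $e$. Let $C^*$ consist of the integer points of $H^*$ with $w_e\in\Lambda_e$ for all $e$.

\begin{lemma}\label{lem:cell}
The space $\dir H^*$ meets $\intr O(m)$ for every $m$. The above data form a cell $\Gamma^*$. For each $m$ and all large $n$, the statistic of every $n$-good pair with ends in $H$ lies in $\Gamma^*(m)$.
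\end{lemma}
\begin{proof}
Suppose that the first assertion fails for $m$. By (F2) and (F4), a nonzero form $\ell$, nonnegative on one factor of $O(m)$, is bounded on $P^*(m)$. Scale it to have integer coefficients, and let $B$ be a bound. If the factor is a half-line, every $m$-good pair with ends in $H$ has one of finitely many defects (D1). If it is $\hat F_{e,i}(m)$, each $e$-block with effect $g$ contributes $\ell(1,g)\in\N$ to $\ell(w_{e,i})$. So at most $B$ of these effects lie outside the proper subspace $\{g\in H_{e,i}\mid\ell(1,g)=0\}$, which is a defect (D3). Both cases contradict $(*)$.

Next fix $m$. By Lemma~\ref{lem:dense} there is $m'$ such that the effects $g_1,g_2$ of any two $e$-blocks with $\approx_{m'}$-equivalent labels satisfy $(1,g_1;1,g_2)\in\Lambda_e$ modulo $m!$. Color blocks by their effects modulo $m!$. Complete the coloring so that each letter occurs equally often, modulo $m!$, in the two colored $m'$-profiles. Modulo $m!$, the vector $w_e$ is then an integer combination of vectors $(1,g_1;1,g_2)$ given by representatives. So, for large $n$, it lies in $\Lambda_e$ modulo $m!$. As $m$ was arbitrary, Lemma~\ref{lem:coset} gives the last assertion. In particular $C^*$ is nonempty, and $\Gamma^*$ is a cell.\qed
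\end{proof}

Choose $p\geq t$ so that~\eqref{eq:base} holds for every edge. By (F1) and (F3),
\begin{equation}\label{eq:int}
\intr F^*(p)=\dir H^*\cap\intr O(p).
\end{equation}
It remains to realize $\Gamma^*$.

\paragraph{Routes.}
An \emph{$e$-brick} is a similar pair of polynomial runs whose ends agree with the valuations of the endpoints of $e$ and whose effect is in $H_e$. The effects of $e$-bricks form the set $S$ of $\Y_e$, so every edge has a brick.

A \emph{route} is a term over bricks that follows the graph. Only cycles are raised to powers, and each power carries two exponents $\gamma_1\simeq\gamma_2$, one for each side. By (S2) and (S3), a route defines a pair of terms over transitions with similar labels. It has an effect, a need, and an edge statistic, all over $R$. On non-free places, its need is met by the valuation of its first vertex.

\begin{lemma}\label{lem:euler}
Let $w$ be a vector over $R$ with $w_e\in\hat H_e$ and $w_e(0)\in\Lambda_e$, whose components $\mu$ form a unit flow from $r$ to $r'$ on both sides. Let $(f,g,h)\in\intr F^*(p)$. For almost all $\kappa$, some route from $r$ to $r'$ has edge statistic $w+\kappa h$.
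\end{lemma}
\begin{proof}
By~\eqref{eq:int} we can apply Lemma~\ref{lem:sum} to every edge. View the resulting bricks as parallel edges. Their multiplicities form two flows $\alpha_1,\alpha_2$ from $r$ to $r'$, related componentwise by $\simeq$. The bricks of nonconstant multiplicity form a strongly connected spanning subgraph $E_\infty$.

Choose an ordinary path $\pi$ from $r$ to $r'$ that visits all vertices and uses each brick outside $E_\infty$ exactly as often as prescribed. Identify paths with their vectors of multiplicities. Then $\alpha_1(0)-\pi=\alpha_2(0)-\pi$ is an integer circulation on $E_\infty$. By strong connectivity it equals $\sum_c k_c\,c$, where $c$ ranges over the simple cycles of $E_\infty$ and $k_c\in\Z$. For a small rational $\epsilon>0$, the vector
\[
\alpha_i-\pi-\textstyle\sum_c(k_c+\epsilon t)\,c
\]
is a nonnegative circulation on $E_\infty$ with values in $J$. Removing cycles greedily writes it as $\sum_c\delta_{c,i}\,c$ with $0\leq\delta_{c,i}\in J$. Insert each cycle $c$ into $\pi$, with exponent $k_c+\epsilon t+\delta_{c,i}$ on side $i$.\qed
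\end{proof}

\paragraph{Pumping.}
Let $D^+$ be the set of free places whose source coordinate is constant on $H$, and let $a^+$ list these constants. Define $D^-$ and $a^-$ likewise for targets.

\begin{lemma}\label{lem:pump}
There is a route $\pi^+$ from $q$ to $q$ that satisfies $\need(\pi^+)\leq a^+$ and $\eff(\pi^+)\geq1$ on $D^+$. There is a route $\pi^-$ from $q'$ to $q'$ that satisfies $\need(\pi^-)+\eff(\pi^-)\leq a^-$ and $\eff(\pi^-)\leq-1$ on $D^-$.
\end{lemma}
\begin{proof}
We construct $\pi^+$; for $\pi^-$, read all runs backwards. Let $D\subseteq D^+$. A \emph{$B$-trail on $D$} is a path in the graph, with vertices $r_j$ decorated by vectors $c_j\in\{0,\dots,B\}^D$, subject to two conditions:
\begin{itemize}
\item For its $j$th edge $e_j$, there is a pair of $e_j$-blocks with $\approx_B$-equivalent labels whose source and target on $D$, truncated at $B$, are $c_{j-1}$ and $c_j$.
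\item Each place of $D$ has value $B$ in some $c_j$.
\end{itemize}

For all large $B$ there is a $B$-trail on $D^+$ starting in $(q,a^+)$. Indeed, use $(*)$ to take a sufficiently good pair with no defect (D2) for the bound $B$. Color blocks by their truncated sources and targets on $D^+$. For each side $i$, consider the regular property that the colors from palette $i$ start in $a^+_i$, fit together, and reach $B$ on every place of that side in $D^+$. Complete the coloring, preserving these two properties. Each colored $B$-profile then has both, so it yields a trail, witnessed by the representatives.

We now prove the following by induction on $|D|$. \emph{If $B$-trails on $D$ start in $(r,c)$ for infinitely many $B$, then there is a vertex $r'$ such that, for every $\beta\in R$, some route from $r$ to $r'$ has $\need\leq c$ and $c+\eff\geq\beta$ on $D$.}

This is trivial for $D=\emptyset$. Otherwise, shorten the trails so that no pair $(r_j,c_j)$ repeats before the value $B$ first occurs. For $l=1,2,\dots$ in turn, pass to a subsequence of trails in which $e_l$ is constant and $c_l$ converges in $(\N\cup\{\infty\})^D$. From now on $c_l$ denotes this limit. As long as the previous limits are finite, the $l$th step exists for large $B$. By Dickson's Lemma we reach a first $l$ such that either $c_l$ has an infinite coordinate, or it is finite and there is $j<l$ with $r_j=r_l$, $c_j\leq c_l$ and $c_j\neq c_l$.

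Apply Lemma~\ref{lem:dense} to each of the first $l$ steps, intersecting $\X_{W_e}$ with the flat that fixes the valuations and all finite values on $D$ and requires the effect to be in $H_e$. This gives bricks with exactly these finite values. In the first case, the last brick can make all infinite coordinates exceed any bound in $R$. In the second case, a power of the cycle from $j$ to $l$ does the same for the coordinates where $c_j<c_l$. Either way we can reach $r_l$ with the values $c_l$ on a proper subset $D'\subsetneq D$, and with arbitrarily large values on $D\setminus D'$.

For large $B$, the suffixes of the trails from position $l$, restricted to $D'$, are $B$-trails on $D'$. Given $\beta$, take the route that the induction hypothesis provides for them. Then choose the values on $D\setminus D'$ large enough to meet its need and to end above $\beta$. This completes the induction.

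Finally, apply the statement to $(q,a^+)$, fix a route from $r'$ back to $q$, and take $\beta$ large enough.\qed
\end{proof}

\begin{lemma}\label{lem:real}
Let $s=(x,y,w)\in H^*$ be a vector over $R$ with $s(0)\in C^*$, and let $(f,g,h)\in\intr F^*(p)$. Then $(x+\kappa f,y+\kappa g)\in\Sim$ for almost all $\kappa$.
\end{lemma}
\begin{proof}
Replace $\pi^+$ and $\pi^-$ by their $t$-th powers. They still satisfy Lemma~\ref{lem:pump}, and their edge statistics $w^+,w^-$ now have constant term zero. By~\eqref{eq:int}, $f$ is zero on $D^+$ and positive on the other free places, and likewise for $g$ and $D^-$.

We may scale $(f,g,h)$ by any positive element of $R$. Using Lemma~\ref{lem:euler} for $-w^+-w^-$, we can therefore assume that:
\begin{itemize}
\item $f,g,h$ are vectors over $R$;
\item $u=f+\eff(\pi^+)$ and $v=g-\eff(\pi^-)$ are at least $1$ on all free places;
\item some route $\sigma$ from $q$ to $q$ has edge statistic $h-w^+-w^-$, and hence effect $v-u$.
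\end{itemize}
By Lemma~\ref{lem:euler} again, fix $\kappa_1$ and a route $\theta$ from $q$ to $q'$ with edge statistic $w+\kappa_1h$. Its effect is $y'-x'$, where $x'=x+\kappa_1f$ and $y'=y+\kappa_1g$. Consider the route
\[
(\pi^+)^\kappa\ \sigma^\kappa\ \theta\ (\pi^-)^\kappa,
\]
started in $x'+\kappa f$. The markings at which $\pi^+$, $\sigma$, $\theta$ and $\pi^-$ are entered are, respectively,
\[
x'+(\kappa-j)f+ju,\quad x'+(\kappa-j)u+jv,\quad x'+\kappa v,\quad y'+(\kappa-j)v+jg,
\]
where $0\leq j<\kappa$. The needs of $\pi^+$ on $D^+$ and of $\pi^-$ on $D^-$ are met by Lemma~\ref{lem:pump}. In all other cases, a free place holds at least $\kappa$ plus its value in $x'$ or $y'$. Non-free places are taken care of by the valuations. So, for all sufficiently large $\kappa\in R$, we have similar polynomial runs from $x'+\kappa f$ to $y'+\kappa g$.\qed
\end{proof}

Consider the system of statistics of good pairs with ends in $H$, whose set $S$ consists of the vectors in $H^*$ over $R$ with $(x,y)\in\Sim$. By Lemmas~\ref{lem:cell} and~\ref{lem:real}, $\Gamma^*$ is a cover of it. Projecting to the ends, by Lemma~\ref{lem:closure}, gives a cover of $\Zs\cap H$. Proposition~\ref{prop:iter} is proved.

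\section{Separability over transitive forests}\label{sec:forest}

Let $\X(N_1,N_2)$ be the system $\X_W$ for the kind that allows all transition sequences.

\begin{proposition}\label{prop:forest}
If $(\Sigma,I)$ is a transitive forest, then $\X(N_1,N_2)$ is tame for all nets $N_1,N_2$ over $\Sigma$.
\end{proposition}
\begin{proof}
We use induction on $|\Sigma|$. By Wolk's theorem there are three cases.

\emph{The alphabet is empty.} Consider the system with a single coordinate, $G_n=\N$ and $S=R_{\geq0}$. It is tame: the whole line is covered by the cell with $P(m)=\N$ and $C=\Z$, and points are trivial. Let $W$ allow the sequences of at most one transition. The runs along a fixed sequence have ends $(\need+z,\need+\eff+z)$ with $z\geq0$. So $\X_W$ is tame by Lemma~\ref{lem:closure} and (S1).

Take the scheme with one vertex, all places free, and one unframed loop of kind $W$ with unrestricted effects. After padding with empty blocks, any two runs have equal profiles. Thus $\Zs$ subsumes $\X(N_1,N_2)$, and Proposition~\ref{prop:iter} applies.

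\emph{The alphabet is disconnected.} Split it into nonempty parts $\Sigma^1,\Sigma^2$ with no edge between them. Let $W^j$ allow the sequences labeled over $\Sigma^j$. The induction hypothesis, applied to the corresponding subnets, shows that $\X_{W^j}$ is tame. Take the one-vertex scheme as above, now with loops of kinds $W^1$ and $W^2$.

Cut a run into blocks along the maximal factors of its label over $\Sigma^1$ or $\Sigma^2$. A run with empty label forms a single block of kind $W^1$. The $m$-profile is computed from the label by a finite transducer. It is invariant under commutations, since these take place inside the factors. Hence the labels whose $m$-profile lies in a given $\equiv_m$-class form a closed regular language. For large $n$, runs with $\approx_n$-equivalent labels therefore form an $m$-good pair. Again $\Zs$ subsumes $\X(N_1,N_2)$.

\emph{Some letter $a$ commutes with all others.} Obtain $N'_i$ from $N_i$ by counting the $a$'s in a new place and relabeling $a$ to $\varepsilon$. Given a flat $H$, let $\X'$ be the restriction of $\X(N'_1,N'_2)$ in which the old ends lie in $H$ and the new places start at zero. It is tame by induction. Denote the final values of the new places by $\xi_1,\xi_2$.

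Define a subsystem $\X''$. Its set $G''_n\subseteq G'_n$ comes from the pairs of runs whose original labels are $\approx_n$-equivalent, and $S''$ consists of the points of $S'$ with $\xi_1\simeq\xi_2$. By (S4), the projection of $\X''$ to the old ends subsumes $\X(N_1,N_2)\cap H$. So it suffices to cover $\X''$.

For each $m$ and all large $n$, the points of $G''_n$ satisfy $\xi_1\equiv\xi_2$ modulo $m!$, and $\xi_1=\xi_2$ if either value is at most $m$. Take a cover of $\X'$ and modify each cell as follows.
\begin{itemize}
\item If $\xi_1$ or $\xi_2$ has a constant value $k$ on its flat, replace the cell by a cover of $\X'\cap\{\xi_1=\xi_2=k\}$.
\item Otherwise intersect its coset with $\{\xi_1=\xi_2\}$, discarding the cell if the intersection is empty.
\end{itemize}
By Lemma~\ref{lem:coset}, the new cells cover the sets $G''_n$. Those of the first type are clearly realized in $\X''$. For the second type, an interior direction $f$ is positive on $\xi_1$ and $\xi_2$ by Lemma~\ref{lem:dense}. For almost all $\kappa$, these two coordinates of $x+\kappa f$ are thus nonconstant and have the same constant term. So these cells are realized in $\X''$ too.\qed
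\end{proof}

\begin{proof}[of Theorem~\ref{thm:witness}]
Similar polynomial runs imply nonseparability by Lemma~\ref{lem:sound} and Proposition~\ref{prop:pairs}. Conversely, let $H$ be the single point given by the initial and final markings. If the languages are not $I$-separable, every set $G_n$ of $\X(N_1,N_2)\cap H$ is nonempty. This system has a cover by Proposition~\ref{prop:forest}, so $\Sim$ meets $H$ by Lemma~\ref{lem:dense}.\qed
\end{proof}

\section{Undecidability over other alphabets}\label{sec:undec}

We now prove Theorem~\ref{thm:undec}. An induced path or cycle on four vertices gives letters $a,b,c,d$ with
\[
(a,b),(b,c),(c,d)\in I,\qquad (a,c),(b,d)\notin I.
\]
It will not matter whether $a$ and $d$ commute.

We use Minsky's deterministic machines with one register, which store two counters as $2^x3^y$~\cite{Min}. A rule changes the state and has parameters $i,i',j,j'\in\N$. It replaces the register value $i+ki'$ by $j+kj'$, for any $k\in\N$. Each configuration has at most one successor. The machine starts with value $1$ in a non-accepting state, and the accepting state has no outgoing rules. No algorithm distinguishes the machines that accept from those that stop without accepting.

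Let $L_1$ be the regular language obtained from the paths of rules leading from the initial to the accepting state, by replacing each rule with $a\,b^ic^j(b^{i'}c^{j'})^*d$. Let
\[
L_2=ba\,\big(d(bc)^*a\big)^*\,dc^*.
\]
For a word $w$, let $\beta_k(w)$ count the $b$'s preceded by exactly $k-1$ letters $d$, and let $\gamma_k(w)$ count the $c$'s preceded by exactly $k$ letters $a$. These numbers are invariant under commutations. In $L_1$, the $k$th rule turns $\beta_k$ into $\gamma_k$. In $L_2$, we have $\beta_1=1$ and $\beta_{k+1}=\gamma_k$ for $1\leq k<|w|_a$.

If the machine accepts, with register values $n_0,\dots,n_l$, then
\[
\textstyle\prod_{k=1}^{l}b^{n_{k-1}}\,a\,d\,c^{n_k}\ \in\ [L_1]\cap[L_2].
\]
So there is no separator in either sense.

Suppose instead that the machine stops without accepting, with values $n_0,\dots,n_T$, all less than $B$. Choose $n$ so that the $\approx_n$-class of $w$ determines $\min(|w|_a,T+1)$, as well as $\min(\beta_k(w),B)$ and $\min(\gamma_k(w),B)$ for $k\leq T+1$. Assume $u\approx_n v$ with $u\in L_1$ and $v\in L_2$, where $u$ is built from $l$ rules.

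We show by induction on $k\leq l$ that the $k$th of these rules starts in the state reached after $k-1$ steps, and that $\beta_k(u)=n_{k-1}$. For $k=1$ this follows from $\beta_1(v)=1$. If it holds for $k$, the rule applies to the actual configuration. So $k\leq T$, and by determinism the rule leads to the next state, with $\gamma_k(u)=n_k$. If $k<l$, then $|v|_a>k$, so $\beta_{k+1}(v)=\gamma_k(v)=n_k$ and hence $\beta_{k+1}(u)=n_k$.

For $k=l$ we conclude that the machine accepts, a contradiction. By Proposition~\ref{prop:pairs}, $L_1$ and $L_2$ have a closed regular separator, which also separates their closures. An algorithm for either problem would thus distinguish the two kinds of machines. This proves Theorem~\ref{thm:undec}.

\section{Final remarks}

Transitive forests are exactly the alphabets over which separability by recognizable trace languages is decidable, whether the inputs are finite automata or Petri nets. They are also exactly the alphabets with decidable disjointness of rational trace languages~\cite{AH}. This is one more instance of the agreement between separability and disjointness discussed in~\cite{OZ}.

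\paragraph{Complexity.}
A Petri net language is $I$-separable from $\Sigma^*$ exactly when it is empty. The problem is therefore Ackermann-hard~\cite{CO,Ler}. A matching upper bound is known without commutation~\cite{KM}. Our algorithm enumerates witnesses and gives no upper bound, and we leave open whether an Ackermannian bound holds for all transitive forests.

\begin{thebibliography}{99}

\bibitem{AH} IJ.~J. Aalbersberg and H.~J. Hoogeboom. Characterizations of the decidability of some problems for regular trace languages. \emph{Math. Systems Theory} 22:1--19, 1989.

\bibitem{BFM} P.~Barcel\'o, D.~Figueira, and R.~Morvan. Undecidability of colorability for automatic graphs and its consequences for separability problems. arXiv:2612.50703.

\bibitem{CG} C.~Choffrut and S.~Grigorieff. Separability of rational relations in $A^*\times\N^m$ by recognizable relations is decidable. \emph{Inf. Process. Lett.} 99:27--32, 2006.

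\bibitem{Parikh} L.~Clemente, W.~Czerwi\'nski, S.~Lasota, and C.~Paperman. Regular separability of Parikh automata. \emph{ICALP}, 2017. arXiv:1612.06233.

\bibitem{CCLP} L.~Clemente, W.~Czerwi\'nski, S.~Lasota, and C.~Paperman. Separability of reachability sets of vector addition systems. \emph{STACS}, 2017. arXiv:1609.00214.

\bibitem{CL} W.~Czerwi\'nski and S.~Lasota. Regular separability of one counter automata. \emph{LICS}, 2017.

\bibitem{CO} W.~Czerwi\'nski and \L.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. \emph{FOCS}, 2021.

\bibitem{CZ} W.~Czerwi\'nski and G.~Zetzsche. An approach to regular separability in vector addition systems. \emph{LICS}, 2020. arXiv:2007.00111.

\bibitem{GCL} R.~Guttenberg, W.~Czerwi\'nski, and S.~Lasota. Reachability and related problems in vector addition systems with nested zero tests. \emph{LICS}, 2025. arXiv:2502.07660.

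\bibitem{Hunt} H.~B. Hunt III. On the decidability of grammar problems. \emph{J. ACM} 29:429--447, 1982.

\bibitem{KM} E.~Keskin and R.~Meyer. On the separability problem of VASS reachability languages. \emph{LICS}, 2024. arXiv:2401.16095.

\bibitem{Kos} S.~R. Kosaraju. Decidability of reachability in vector addition systems. \emph{STOC}, 1982.

\bibitem{Lam} J.-L. Lambert. A structure to decide reachability in Petri nets. \emph{Theor. Comput. Sci.} 99:79--104, 1992.

\bibitem{Ler} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. \emph{FOCS}, 2021.

\bibitem{LS} M.~Lohrey and B.~Steinberg. The submonoid and rational subset membership problems for graph groups. \emph{J. Algebra} 320:728--755, 2008.

\bibitem{Mayr} E.~W. Mayr. An algorithm for the general Petri net reachability problem. \emph{STOC}, 1981.

\bibitem{Min} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

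\bibitem{OZ} \L.~Orlikowski and G.~Zetzsche. Regular separability for bidirected VASS. arXiv:2611.03313.

\bibitem{CKZ} E.~Rojas Collins, C.~K\"ocher, and G.~Zetzsche. The complexity of separability for semilinear sets and Parikh automata. \emph{MFCS}, 2025. arXiv:2410.00548.

\bibitem{Sak} J.~Sakarovitch. The ``last'' decision problem for rational trace languages. \emph{LATIN}, 1992.

\bibitem{Wolk} E.~S. Wolk. A note on ``The comparability graph of a tree''. \emph{Proc. Amer. Math. Soc.} 16:17--20, 1965.

\bibitem{Zie} W.~Zielonka. Notes on finite asynchronous automata. \emph{RAIRO Inform. Th\'eor. Appl.} 21:99--135, 1987.

\end{thebibliography}

\end{document}
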